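\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\newtheorem{exm}[thr]{Example}
\newtheorem{condition}[thr]{Condition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\R{\mathbb R}\def\N{\mathbb N}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cY{\mathcal Y}
\def\al{\alpha}\def\be{\beta}\def\de{\delta}\def\te{\theta}\def\si{\sigma}
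\def\cc{^{\mathrm c}}

\begin{document}
\title{A MacMahon formula for arbitrary brane tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the noncommutative Donaldson--Thomas series of a consistent brane tiling. When the crepant resolution has compact divisors, the plethystic logarithm of $Z$ is in general not rational. We prove that it becomes rational once we keep only the monomials whose exponents lie in the kernel of the skew form of the quiver. The rational function is given explicitly by the zigzag paths. Equivalently, the Mahler measure of $Z$ along a natural torus is a product of MacMahon functions. We deduce this from a crepant resolution formula which needs neither a torus action nor the hard Lefschetz condition.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper extends the product formulas of noncommutative Donaldson--Thomas theory to singularities whose crepant resolutions contain compact divisors. Let $A=\C Q/(\partial W)$ be the algebra of a consistent brane tiling and let $i\in Q_0$. Mozgovoy and Reineke \cite{MR} expressed the generating function $Z^i(A)$ of $i$-cyclic modules as a sum over the ideals of a poset of paths. They conjectured that $\Log Z^i(A)$ is rational when all variables are set equal, and asked for a way to read the rational function off the tiling. They also recorded Bridgeland's observation that the series in all variables fails to be rational already for $\C^3/\Z_3$.

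We show that there is a rationality theorem in all variables, valid for every tiling. Call a dimension vector \emph{central} if it lies in the kernel of the antisymmetrized Ringel form, and let $F\cc$ be the sum of the terms of a series $F$ with central exponents. If the polygon of the tiling has no interior lattice point, then all vectors are central, and product formulas are known \cite{Sz,Young,Nagao}. For every other consistent tiling we prove (Theorem \ref{thr:main}) that
\begin{equation}\label{eq:main}
\big(\Log Z^i(A)\big)\cc=\frac q{(1-q)^2}\bigg(\#Q_0+\sum_s\sum_{k\ne l}\frac{u_{s,k}}{u_{s,l}}\bigg),\qquad q=\prod_{j\in Q_0}x_j.
\end{equation}
Here $s$ runs over the sides of the polygon, and the monomials $u_{s,k}$ record the faces lying between the parallel zigzag paths attached to $s$. For example, colour the boxes of a plane partition by the sum of their coordinates modulo~$3$, take the logarithm of the generating function, and keep the terms in which the three colours occur equally often. The result is three times the logarithm of MacMahon's function.

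Formula \eqref{eq:main} is a case of a statement about noncommutative crepant resolutions, toric or not, which includes the McKay algebras of finite subgroups of $\mathrm{SL}_3(\C)$. We construct a crepant resolution $X$ and a morphism $X\to Y$ contracting exactly the curves that have intersection number zero with every compact divisor. Its fibres have dimension at most one. The central part of $\log Z^i(A)$ is then the logarithm of the series counting perverse quotients of $\cO_X$ supported on fibres (Theorem \ref{thr:crc}). Without compact divisors, this is the identification behind the degree zero crepant resolution formula, stated in \cite{Young,BCY} and proved by Calabrese \cite{Cal} for hard Lefschetz orbifolds.

The closest earlier work concerns unframed invariants. It is well known that those of central dimension vectors do not depend on the stability, see e.g.\ \cite{MP}. Descombes \cite{Des} determined them for the multiples of $(1,\dots,1)$ and, refining a conjecture of Mozgovoy and Pioline \cite{MP}, predicted all attractor invariants of a brane tiling in terms of zigzag paths. The prediction was proved for local $\mathbb P^2$ in \cite{BDLP}, and for the toric del Pezzo surfaces and one weak del Pezzo surface by Xing \cite{Xing}. Our first step is to see that the central invariants can be read directly from $\log Z^i(A)$, although the quiver is not symmetric. With this in hand, \eqref{eq:main} amounts to the numerical form of Descombes' prediction for central vectors. Our second step determines the relevant semistable modules for a general noncommutative crepant resolution. It uses homological arguments of the kind introduced in \cite{BKR,CI}. We do not compute the non-central coefficients, and we do not decide the conjecture of \cite{MR} in its original one-variable form.

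Section \ref{sec:hilb} recalls the Hilbert schemes and the wall-crossing formula. In Section \ref{sec:central} we express the central part through semistable modules, for any quiver with potential. Section \ref{sec:partial} constructs $X\to Y$, and Section \ref{sec:perverse} identifies the semistable modules with perverse sheaves. In Section \ref{sec:tilings} we prove \eqref{eq:main} and give examples.

\section{Hilbert schemes and wall-crossing}\label{sec:hilb}
Let $Q$ be a finite quiver, let $W$ be a finite linear combination of cycles of length at least three, and let $A=\C Q/(\partial W)$. For $\al,\be\in\Z^{Q_0}$ put $|\al|=\sum_j\al_j$ and
$$\langle\al,\be\rangle=\sum_{j\in Q_0}\al_j\be_j-\sum_{a:j\to k}\al_j\be_k,\qquad
(\al,\be)=\langle\al,\be\rangle-\langle\be,\al\rangle.$$
A linear form $\te:\Z^{Q_0}\to\R$ defines the slope $\te(\al)/|\al|$. We write $\te(M)$ for $\te(\dim M)$. Let $\cA_\te$ be the category of finite-dimensional modules $M$ with $\te(M)=0$ and $\te(N)\le0$ for all submodules $N\subset M$. It is closed under kernels, cokernels and extensions, and its objects have finite length.

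\begin{dfn}
Let $\Hilb^\al_i(\cA_\te)$ be the moduli space of pairs $(M,m)$, where $M\in\cA_\te$ has dimension vector $\al$ and $m\in M_i$ lies in no proper subobject of $M$ in $\cA_\te$. Put
$$Z^i_\te=\sum_{\al\in\N^{Q_0}}\chi_c\big(\Hilb^\al_i(\cA_\te)\big)x^\al .$$
\end{dfn}

These are the moduli spaces of stable framed modules of \cite[Section 7]{JS}. For $\te=0$ we obtain the series $Z^i(A)$ of \cite{MR}.

The ring $\Q[\![x_j\mid j\in Q_0]\!]$ has a Poisson bracket $\{x^\al,x^\be\}=(\al,\be)x^{\al+\be}$. Its maximal ideal $\mathfrak g$ is a pronilpotent Lie algebra. We write $\mathbf e(h)$, $h\in\mathfrak g$, for the elements of the corresponding group, whose product is given by the Baker--Campbell--Hausdorff formula. For $h\in\mathfrak g$ we define an operator on power series by
$$D^i_hF=\{h,F\}+(\partial_ih)F,\qquad\partial_i=x_i\frac\partial{\partial x_i}.$$

\begin{thr}[\cite{Joyce,JS,Br2}]\label{thr:wc}
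For every $\te$ and every $\mu\in\R$ there is an element $h_{\te,\mu}\in\mathfrak g$, supported on vectors of slope $\mu$, such that
\begin{enumerate}
\item $\mathbf e(h_{0,0})=\prod_\mu\mathbf e(h_{\te,\mu})$, the product being taken in decreasing order of $\mu$;
\item $Z^i_\te=\exp(D^i_h)(1)$ for $h=h_{\te,0}$.
\end{enumerate}
\end{thr}

The element $h_{\te,\mu}$ is the integral of the Hall algebra logarithm of the stack of semistable modules of slope $\mu$. The first identity comes from the Harder--Narasimhan filtration. The second comes from the smallest subobject of $M\in\cA_\te$ containing a given vector. The form with ordinary Euler numbers, which we use, is treated for quivers with potential in \cite{Br2}. The form with Behrend weights is in \cite[Section 7]{JS}.

\section{The central part}\label{sec:central}
\begin{dfn}
A vector $\al\in\Z^{Q_0}$ is \emph{central} if $(\al,\be)=0$ for all $\be$. The \emph{central part} of $F=\sum c_\al x^\al$ is $F\cc=\sum_{\al\text{ central}}c_\al x^\al$.
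\end{dfn}

Thus $F\cc$ is the average of $F(tx)$ over the compact torus of all $t\in(S^1)^{Q_0}$ with $t^\al=1$ for central $\al$. In particular $\exp\big((\log F)\cc\big)$ is the Mahler measure of $F$ along this torus. The first part of the next lemma is a formal analogue of the Calabi homomorphism of symplectic geometry.

\begin{lmm}\label{lmm:calabi}
\leavevmode
\begin{enumerate}
\item The map $\mathbf e(h)\mapsto h\cc$ is a homomorphism to the additive group of series.
\item If $F=\exp(D^i_h)(1)$, then $(\log F)\cc=\partial_ih\cc$.
\end{enumerate}
\end{lmm}
\begin{proof}
If $\al+\be$ is central, then $(\al,\be)=(\al,\al+\be)=0$. Hence every Poisson bracket has central part zero, and (1) follows from the Baker--Campbell--Hausdorff formula.

Put $F_t=\exp(tD^i_h)(1)$. This series has constant term $1$, and its coefficients are polynomials in $t$. As $\{h,-\}$ is a derivation,
$$\frac d{dt}\log F_t=\frac{D^i_hF_t}{F_t}=\{h,\log F_t\}+\partial_ih.$$
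We take central parts and integrate from $0$ to $1$.
\end{proof}

Let $V$ be the real vector space of linear forms vanishing on all central vectors. It is defined over $\Q$ and consists of the forms $(\gamma,-)$ with $\gamma\in\R^{Q_0}$. We call $\te\in V$ \emph{general} if it vanishes on no other vector of $\Z^{Q_0}$. This excludes countably many hyperplanes of $V$, so general forms exist.

\begin{thr}\label{thr:central}
If $\te\in V$ is general, then $\big(\log Z^i(A)\big)\cc=\log Z^i_\te$.
\end{thr}
\begin{proof}
A vector has slope zero if and only if it is central. So $h_{\te,\mu}\cc=0$ for $\mu\ne0$, and $\log Z^i_\te$ equals its own central part. By Theorem \ref{thr:wc} and Lemma \ref{lmm:calabi},
\[\big(\log Z^i(A)\big)\cc=\partial_ih_{0,0}\cc=\sum_\mu\partial_ih_{\te,\mu}\cc=\partial_ih_{\te,0}\cc=\log Z^i_\te.\qedhere\]
\end{proof}

Recall that $\Log F=\sum_{n\ge1}\frac{\mu(n)}n\psi_n(\log F)$, where $\psi_n(x^\al)=x^{n\al}$ and $\mu$ is the M\"obius function. As $n\al$ is central if and only if $\al$ is, Theorem \ref{thr:central} also holds with $\Log$ in place of $\log$.

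\section{A partial crepant resolution}\label{sec:partial}
We assume the following from now on.

\begin{condition}\label{cond}
There are a normal Gorenstein affine threefold $\Spec R$ and nonzero reflexive modules $N_j$, $j\in Q_0$, such that $A=\End_R(\bigoplus N_j)$ is a noncommutative crepant resolution in the sense of \cite{VdB1}. The idempotent $e_j$ is the projection onto $N_j$, and $N_i$ has rank one for our fixed vertex $i$.
\end{condition}

The finite-dimensional $A$-modules then satisfy $3$-Calabi--Yau duality. Together with \cite[Theorem 7.6]{JS} this gives
$$\chi(M,N):=\sum_k(-1)^k\dim\Ext^k(M,N)=(\dim M,\dim N).$$
Put $\de=(\rk N_j)_{j\in Q_0}$. It is the dimension vector of the simple module over a general point of $\Spec R$. Such a point can be chosen outside the support of any given finite-dimensional module, so $\de$ is central.

Fix a general $\te\in V$. For small $\varepsilon>0$ the form
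$$\eta(\al)=\te(\al)+\varepsilon\big(|\de|\al_i-|\al|\big)$$
vanishes on $\de$ and on no vector $0<\al<\de$. A module $M$ of dimension vector $\de$ is $\eta$-stable if and only if
\begin{equation}\label{eq:cyclic}
M\in\cA_\te\text{ and no proper subobject of $M$ in $\cA_\te$ contains the line }M_i.
\end{equation}
Let $X$ be the irreducible component of the moduli space of such modules that dominates $\Spec R$. Let $\cU=\bigoplus\cU_j$ be the universal module, normalized by $\cU_i=\cO_X$, and let $M_x$ be its fibre at $x\in X$. By \cite[Theorem 6.3.1]{VdB1}, which extends \cite{BKR}, the map $X\to\Spec R$ is a projective crepant resolution and
$$\Psi=R\Gamma(X,\cU\otimes-):D^b(\Coh X)\to D^b(\operatorname{mod}A)$$
is an $R$-linear equivalence. We denote its inverse by $\Phi$. We have $\Psi\cO_x=M_x$ and $(\Psi E)_i=R\Gamma(X,E)$. Complexes with compact support correspond to complexes with finite-dimensional cohomology. We call such a complex $E$ central if $\dim\Psi E$ is central.

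For $E$ with compact support, let $c_1(E)$ be the divisor whose coefficient along a prime divisor $D$ is the alternating sum of the lengths of the cohomology sheaves at the generic point of $D$. By a curve we always mean an integral compact curve.

\begin{lmm}\label{lmm:c1}
If $E$ is central, then $c_1(E)=0$. For a curve $C$, the sheaf $\cO_C$ is central if and only if $D\cdot C=0$ for all compact divisors $D$.
\end{lmm}
\begin{proof}
The Riemann--Roch formula on $C$ gives
\begin{equation}\label{eq:rr}
\chi(E,\cO_C)=-c_1(E)\cdot C
\end{equation}
for every $E$ with compact support. This proves the second claim. If $E$ is central, then $c_1(E)$ is exceptional and numerically trivial over $\Spec R$. It is zero by the negativity lemma \cite[Lemma 3.39]{KM}.
\end{proof}

Let $U\subset V$ be the open cone of forms that have the same sign as $\te$ on each vector $0\le\al\le\de$. For an integral form $\lambda\in U$ put
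$$L_\lambda=\bigotimes_j(\det\cU_j)^{-\lambda_j},$$
where $\lambda(\al)=\sum\lambda_j\al_j$. If $E$ is a compactly supported sheaf of dimension at most one, with $1$-cycle $[E]$, then Riemann--Roch and $\lambda(\de)=0$ give
\begin{equation}\label{eq:deg}
\lambda(\Psi E)=-L_\lambda\cdot[E].
\end{equation}

Every $M_x$ lies in $\cA_\lambda$. We use King's criterion \cite{King} and the fact that semi-invariants of quivers are spanned by determinants \cite{SV,DZ}. For each $x$ they provide an integer $n>0$ and a map $\varphi:P'\to P$ of finitely generated projective modules such that
\begin{equation}\label{eq:phi}
\dim\Hom(P,-)-\dim\Hom(P',-)=n\lambda,\qquad\Hom(\varphi,M_x)\text{ is bijective}.
\end{equation}
The determinant of the map of bundles $\Hom_A(\varphi,\cU)$ is a section of $L_\lambda^n$ which does not vanish at $x$. So $L_\lambda$ is semiample. It defines a birational morphism with connected fibres
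$$f:X\to Y$$
onto a normal variety which is projective over $\Spec R$.

\begin{prp}\label{prp:Y}
\leavevmode
\begin{enumerate}
\item A curve $C$ is contracted by $f$ if and only if $D\cdot C=0$ for all compact divisors~$D$. In particular $f$ does not depend on $\lambda$.
\item No compact divisor is $f$-exceptional. The fibres of $f$ have dimension at most one, and $Rf_*\cO_X=\cO_Y$.
\item $L_\lambda$ is numerically equivalent to a rational combination of compact divisors.
\end{enumerate}
\end{prp}
\begin{proof}
By \eqref{eq:deg}, the linear function $\lambda\mapsto\lambda(\Psi\cO_C)$ is nonpositive on the open cone~$U$. If it vanishes at one point of $U$, then it vanishes on $V$, which means that $\cO_C$ is central. Now (1) follows from Lemma \ref{lmm:c1}.

By (1), a compact divisor is numerically trivial over $Y$. By the negativity lemma it is not $f$-exceptional. The fibres are compact, so they contain no surface. As $\omega_X$ is trivial locally over $Y$, the last claim of (2) is the Grauert--Riemenschneider theorem.

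Finally, a positive multiple of $\lambda$ equals $(\dim\Psi E,-)$ for some $E$ with compact support. Equations \eqref{eq:rr} and \eqref{eq:deg} give (3).
\end{proof}

\section{Semistable modules and perverse sheaves}\label{sec:perverse}
Let $\cD_0\subset D^b(\Coh X)$ consist of the complexes supported on finitely many fibres of~$f$. By Proposition \ref{prp:Y}(2) we have Bridgeland's category $\Per={}^0\!\Per(X/Y)$ of perverse coherent sheaves \cite{Br1,VdB2}. We need three of its properties. The category $\Per_0=\Per\cap\,\cD_0$ is the heart of a bounded t-structure on $\cD_0$. The functor $Rf_*$ is t-exact. The objects of $\Per$ with $Rf_*E=0$ are the ordinary sheaves with $Rf_*E=0$.

Our aim is to show that $\Phi(\cA_\te)=\Per_0$.

\begin{lmm}\label{lmm:one}
If $E\in\cD_0$, then all cohomology modules of $\Psi E$ lie in $\cA_\te$.
\end{lmm}
\begin{proof}
We may assume that $E$ is supported on one fibre $F$. Take an integral $\lambda\in U$, a point $x\in F$, and $\varphi$ as in \eqref{eq:phi}. The fibre is connected and $L_\lambda$ has degree zero on its components. Hence the determinant of $\Hom_A(\varphi,\cU)$ vanishes nowhere on $F$, and
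$$R\Hom(\varphi,\Psi E)=R\Gamma\big(X,\Hom_A(\varphi,\cU)\otimes E\big)$$
is an isomorphism. As $P$ and $P'$ are projective, $\Hom(\varphi,H)$ is bijective for each cohomology module $H$ of $\Psi E$. It follows that $\Hom(\varphi,N)$ is injective for $N\subset H$. So $\lambda(H)=0$ and $\lambda(N)\le0$. Rational points are dense in $U$, and therefore the same holds for $\te$.
\end{proof}

For the converse we use that every object of $\cA_\te$ is central. We also use that the minimal free resolution of a complex $E$ at a point $x$ has rank $\dim\Ext^k(E,\cO_x)$ in degree $-k$.

\begin{lmm}\label{lmm:two}
Let $S$ be a simple object of $\cA_\te$ with $S_i=0$. Then $\Phi S$ is a sheaf and belongs to $\cD_0$.
\end{lmm}
\begin{proof}
Put $E=\Phi S$. By \eqref{eq:cyclic}, a morphism from $M_x$ to an object of $\cA_\te$ is determined by its $i$-th component. So $\Hom(M_x,S)=0$, and $\Ext^3(S,M_x)=0$ by duality. Thus $E$ is locally a complex of free sheaves in degrees $-2,-1,0$.

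Assume that the support of $E$ contains a prime divisor $D$, with local equation $t$. The local ring of $D$ is a discrete valuation ring. Hence near a general point $x\in D$ we have $E\simeq E'\oplus E''[1]$, where $E'$ and $E''$ are sums of sheaves of the form $\cO/(t^a)$. By Lemma \ref{lmm:c1} they have the same length along $D$, so both are nonzero. Therefore $\Ext^2(E,\cO_x)\ne0$, and there is a nonzero morphism $u:E\to\cO_x$. It factors through $E'$, and $\Ext^2(E',\cO_x)=0$. Hence the map
$$u^*:\Ext^2(\cO_x,\cO_x)\to\Ext^2(E,\cO_x)$$
is zero.

On the other hand $S$ is simple, so $u$ gives an exact sequence
$$0\to S\to M_x\to T\to0$$
in $\cA_\te$. The space $\Hom(M_x,T)$ is one-dimensional, because $T_i$ is a line. So the map $\Hom(M_x,M_x)\to\Hom(M_x,T)$ is surjective, and
$$u_*:\Ext^1(M_x,S)\to\Ext^1(M_x,M_x)$$
is injective. Its Serre dual $u^*$ is then surjective, a contradiction.

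Thus the support of $E$ has codimension at least two. On a smooth variety, a complex of vector bundles in degrees $-2,-1,0$ which is exact outside codimension two has no cohomology in negative degrees, by the acyclicity lemma. So $E$ is a sheaf of dimension at most one. It is central, and \eqref{eq:deg} gives $L_\lambda\cdot[E]=0$. As $L_\lambda$ is nef, $f$ contracts every curve in the support of $E$.
\end{proof}

\begin{lmm}\label{lmm:three}
We have $\Phi(\cA_\te)\subset\cD_0$.
\end{lmm}
\begin{proof}
It remains to consider a simple object $M$ of $\cA_\te$ with $M_i\ne0$. If $\Hom(M,M_x)\ne0$ for some $x$, then $M\simeq M_x$ by \eqref{eq:cyclic}. If $\Hom(M_x,M)\ne0$, then $M=M_x/K$ with $K\in\cA_\te$ and $K_i=0$. By Lemma \ref{lmm:two} we have $\Phi K\in\cD_0$, so $\Phi M\in\cD_0$.

Otherwise $\Ext^k(\Phi M,\cO_x)=0$ for all $x$ and all $k\ne1,2$. Then $\Phi M$ is locally a two-term complex of free sheaves, whose differential is generically invertible. As $\Phi M\ne0$, the determinant of this differential vanishes along a nonzero divisor. So $c_1(\Phi M)\ne0$, contrary to Lemma \ref{lmm:c1}.
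\end{proof}

\begin{prp}\label{prp:heart}
We have $\Phi(\cA_\te)=\Per_0$.
\end{prp}
\begin{proof}
By Lemmas \ref{lmm:one} and \ref{lmm:three}, $\cB=\Phi(\cA_\te)$ is the heart of a bounded t-structure on $\cD_0$. The functor $R\Gamma(X,-)$ is t-exact for both $\cB$ and $\Per_0$. Its kernel $\cN\subset\cD_0$ is also the kernel of $Rf_*$ on $\cD_0$.

By Lemma \ref{lmm:two}, the objects of $\cB\cap\cN$ are sheaves. So the $\cB$-cohomology objects of any $E\in\cN$ are its cohomology sheaves. It follows that $\cB\cap\cN=\Per_0\cap\,\cN$.

Let $E\in\cB$, and let $H^k$ be its perverse cohomology objects. For $k\ne0$ they lie in $\cN$, hence in $\cB$. If the largest $k$ with $H^k\ne0$ were positive, there would be a nonzero map $E\to H^k[-k]$. If the smallest were negative, there would be a nonzero map $H^k[-k]\to E$. Both are impossible for objects of one heart. So $\cB\subset\Per_0$, and nested hearts of bounded t-structures coincide.
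\end{proof}

Let $\Hilb^\al(X/Y)$ be the moduli space of epimorphisms $\cO_X\to E$ in $\Per$ with $E\in\Per_0$ and $\dim\Psi E=\al$. Put
$$Z(X/Y)=\sum_\al\chi_c\big(\Hilb^\al(X/Y)\big)x^\al.$$

\begin{thr}\label{thr:crc}
Under Condition \ref{cond} we have
$$\big(\log Z^i(A)\big)\cc=\log Z(X/Y),\qquad\big(\Log Z^i(A)\big)\cc=\Log Z(X/Y).$$
\end{thr}
\begin{proof}
We have $(\Psi E)_i=\Hom(\cO_X,E)$ for $E\in\Per_0$. A morphism $\cO_X\to E$ is an epimorphism if and only if it factors through no proper subobject of $E$, and all subobjects of $E$ lie in $\Per_0$. The functors $\Phi$ and $\Psi$ are given by kernels, so they act on families. Proposition \ref{prp:heart} therefore identifies $\Hilb^\al(X/Y)$ with $\Hilb^\al_i(\cA_\te)$, and we apply Theorem \ref{thr:central}.
\end{proof}

\begin{exm}
Let $\Spec R$ be the singularity obtained by contracting the zero section of the canonical bundle $K_S$ of a smooth del Pezzo surface $S$, which need not be toric. The only crepant divisor is $S$. By Proposition \ref{prp:Y}, $Y$ is the model on which $-S$ is ample, so $X=Y=K_S$. The spaces $\Hilb^\al(X/Y)$ are the Hilbert schemes of points of $K_S$. Cheah's formula \cite{Cheah} gives
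$$\big(\Log Z^i(A)\big)\cc=\chi(S)\frac{x^\de}{(1-x^\de)^2}$$
for every $A$ and $i$ satisfying Condition \ref{cond}.
\end{exm}

\begin{rmr}
By \cite[Section 7]{JS}, Theorem \ref{thr:wc} remains true when each Euler number is replaced by the Behrend-weighted one multiplied by $(-1)^{\al_i+\langle\al,\al\rangle}$. Hence so do Theorems \ref{thr:central} and \ref{thr:crc}. For brane tilings this replacement leaves $Z^i(A)$ unchanged \cite[Section 7]{MR}.
\end{rmr}

\section{Rationality for brane tilings}\label{sec:tilings}
Let $(Q,W)$ come from a consistent brane tiling. The different notions of consistency are compared in \cite{Bock}. Contracting a bivalent vertex of the tiling changes neither $A$ nor the form $(-,-)$, so we assume that there are none. We use the following facts from \cite{Broom,IU}.

The algebra $A$ satisfies Condition \ref{cond} for every vertex $i$, with $\de=(1,\dots,1)$. The variety $\Spec R$ is toric, defined by the cone over a lattice polygon $\Pi$ of normalized area $\#Q_0$. The resolution $X$ is given by a unimodular triangulation of $\Pi$, and its compact prime divisors correspond to the interior lattice points. Each corner of $\Pi$ corresponds to a unique perfect matching $I\subset Q_1$. A closed path is a monomial of $R$, and its pairing with this corner is the number of its arrows that lie in $I$.

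Let $s$ be a side of $\Pi$ of lattice length $\ell_s$. The symmetric difference of the matchings at its ends consists of $\ell_s$ disjoint parallel zigzag paths. They cut the torus into $\ell_s$ annuli, called \emph{strips}. We number the strips cyclically by $0,\dots,\ell_s-1$, so that the face $i$ lies in strip~$0$. Let $\si_{s,k}\in\N^{Q_0}$ be the indicator vector of the set of faces in strip~$k$, and put
$$q=x^\de,\qquad u_{s,k}=x^{\si_{s,1}+\dots+\si_{s,k}}\quad(0\le k<\ell_s).$$
In particular $u_{s,0}=1$. We assume for the rest of the paper that $\Pi$ has an interior lattice point.

\begin{lmm}\label{lmm:cells}
The variety $Y$ is toric and is given by a triangulation of $\Pi$. Each side $s$ is the base of one triangle, of lattice height one. All other triangles are unimodular.
\end{lmm}
\begin{proof}
By Proposition \ref{prp:Y}(3), the nef class $L_\lambda$ is given by a convex piecewise linear function $\psi$ on $\Pi$ vanishing on the boundary. The variety $Y$ is defined by its domains of linearity. By Proposition \ref{prp:Y}(2) we have $\psi\ne0$, so $\psi<0$ on the whole interior of~$\Pi$.

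Consider an interior edge $cd$ of the triangulation of $X$ whose curve $C$ is contracted by $f$. Let $acd$ and $bcd$ be the adjacent triangles, and write $a+b=mc+nd$ with $m+n=2$. The divisors of $a,b,c,d$ have degrees $1,1,-m,-n$ on $C$. By Proposition \ref{prp:Y}(1), the points $a$ and $b$ lie on the boundary. As $\psi<0$ inside the edge $cd$, one of its ends, say $d$, is an interior point. Then $n=0$ and $m=2$, so $c$ lies on the boundary too. Thus $a,c,b$ are consecutive lattice points of one side.

Conversely, let $c$ be a lattice point in the relative interior of a side. Since $\psi$ vanishes on this side, $(c,0)$ is not an extreme point of the epigraph of $\psi$. So $c$ is not a vertex of any domain of linearity, and every interior edge at $c$ is contracted. Hence the triangles along $s$ have a common apex and merge into one triangle, and no other triangles merge.
\end{proof}

So $Y$ is the coarse space of a toric orbifold $\cY$ whose charts are $[\C^3/\Z_\ell]$ with weights $(1,-1,0)$. Here $\ell=\ell_s$ for the triangle on a side $s$, and $\ell=1$ otherwise. Over such a chart, $X$ is the product of $\C$ with the minimal resolution of $\C^2/\Z_\ell$. The reduced fibre product $X\times_Y\cY$ defines a Fourier--Mukai functor which is the McKay equivalence \cite{KV} on each chart. It takes $\cO_X$ to $\cO_\cY$ and $\Per$ onto $\Coh\cY$, see \cite{VdB2,Cal}. By Proposition \ref{prp:heart} we obtain an equivalence
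\begin{equation}\label{eq:equiv}
\Coh_0\cY\simeq\cA_\te,
\end{equation}
where $\Coh_0$ denotes the sheaves with zero-dimensional support. It identifies $\Gamma(\cY,-)$ with the $i$-th component.

\begin{lmm}\label{lmm:strips}
Let $z$ be a point on the axis of the chart of a side $s$ with $\ell=\ell_s>1$, and let $\rho$ be the character of $\Z_\ell$ of weight one. After possibly reversing the cyclic order of the strips, the module corresponding to $\cO_z\otimes\rho^k$ has dimension vector $\si_{s,k}$.
\end{lmm}
\begin{proof}
Call this module $T_k$. Its dimension vector does not depend on $z$. The sum of these vectors is that of a free orbit, namely $\de$. So the supports of the $T_k$ form a partition of $Q_0$ into $\ell$ nonempty sets, and $i$ lies in the support of $T_0$.

Let $I,I'$ be the matchings at the ends of $s$. Let $N$ be the module of dimension vector $\de$ on which the arrows of $I\cup I'$ act by $0$ and the others by $1$. A monomial of $R$ acts on $N$ by a nonzero scalar exactly when it is orthogonal to both ends of $s$. So $N$ is supported at a point $p$ of the one-dimensional orbit attached to $s$.

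By Lemma \ref{lmm:cells}, the map $Y\to\Spec R$ is an isomorphism near $p$. We take $z$ over $p$. By Lemma \ref{lmm:one}, all finite-dimensional modules supported at $p$ lie in $\cA_\te$. So the $T_k$ are the simple $A$-modules at $p$. Comparing dimension vectors, we see that each of them occurs in $N$.

Arrows joining different strips act on $N$ by zero. Hence each $T_k$ is supported in one strip. There are $\ell$ strips and each contains a face, so the supports are exactly the strips. Finally $\Ext^1(T_k,T_{k+1})\ne0$. So the strips of $T_k$ and $T_{k+1}$ are joined by an arrow and are adjacent.
\end{proof}

Recall the MacMahon function
$$M(y,q)=\prod_{n\ge1}(1-yq^n)^{-n},\qquad\Log M(y,q)=\frac{yq}{(1-q)^2}.$$

\begin{thr}\label{thr:main}
Let $A$ be the algebra of a consistent brane tiling whose polygon has an interior lattice point, and let $i\in Q_0$. Then
$$\exp\Big(\big(\log Z^i(A)\big)\cc\Big)=M(1,q)^{\#Q_0}\prod_s\ \prod_{\substack{0\le k,l<\ell_s\\k\ne l}}M\Big(\frac{u_{s,k}}{u_{s,l}},q\Big).$$
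In particular, the central part of $\Log Z^i(A)$ is the rational function \eqref{eq:main}.
\end{thr}
\begin{proof}
By Theorem \ref{thr:crc} and \eqref{eq:equiv}, the left side is the generating function of the Euler numbers of the Hilbert schemes of zero-dimensional substacks of $\cY$. We count their torus fixed points. These are collections of monomial ideals, one in each chart, so the series is a product over the charts.

A chart $[\C^3/\Z_\ell]$ contributes the series of $\Z_\ell$-coloured plane partitions. In the variables $q_0,\dots,q_{\ell-1}$, with $q=q_0\cdots q_{\ell-1}$, Young's formula \cite{Young} for this series is
$$M(1,q)^\ell\prod_{0<a\le b<\ell}M(q_a\cdots q_b,q)\,M\big((q_a\cdots q_b)^{-1},q\big).$$
For the chart of a side $s$ we have $q_k=x^{\si_{s,k}}$ by Lemma \ref{lmm:strips}, and $q_a\cdots q_b=u_{s,b}/u_{s,a-1}$. Reversing the order of the strips does not change the product. The sum of the numbers $\ell$ over all charts is the normalized area of $\Pi$, which is $\#Q_0$.
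\end{proof}

\begin{exm}
If all sides of $\Pi$ have length one, then the central part of $\Log Z^i(A)$ is $\#Q_0\cdot q/(1-q)^2$. For $dP3$ we get $6q/(1-q)^2$ in every phase. The central vectors form a lattice of rank four here, and all coefficients on it vanish except those at the multiples of $\de$.
\end{exm}

\begin{exm}
Consider $\C^3/\Z_3$ with weights $(1,1,1)$, and write $a,b,c$ for $x_0,x_1,x_2$. The central vectors are the multiples of $\de$. Listing plane partitions gives, modulo $a^3,b^3,c^3$,
$$Z^0(A)=1+a(1+3b+3b^2+3bc+9b^2c+9b^2c^2)+a^2(3bc+9b^2c+21b^2c^2).$$
The coefficients of $q$ and $q^2$ in $\log Z^0(A)$ are $3$ and $21-\frac{27}2=\frac{15}2$. Hence
$$\big(\Log Z^0(A)\big)\cc=3q+6q^2+\dots,$$
in agreement with $3q/(1-q)^2$.
\end{exm}

\begin{exm}
For $\C^3/\Z_4$ with weights $(1,1,2)$, one side has length two, and its strips are $\{0,2\}$ and $\{1,3\}$. So
$$\big(\Log Z^0(A)\big)\cc=\frac q{(1-q)^2}\Big(4+x_1x_3+\frac1{x_1x_3}\Big).$$
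For instance, there are $10$ plane partitions of weight $x_0^2x_1x_2^2x_3$. The quadratic term of the logarithm subtracts $8$, which leaves the coefficient $2$ given by the formula.
\end{exm}

\end{document}
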